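\documentclass[english,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\hp}{\hat P}
\newcommand{\hr}{\hat\rho}

\begin{document}

\title{A mass threshold for Schwarzschild matching in the Starobinsky model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to a numerical factor, the range of masses for which a static spherical perfect fluid star can have an exactly Schwarzschild exterior in $f(R)=R+\alpha R^2$ gravity with $\alpha>0$. We prove that a star of mass $M\ge 20\sqrt{6\alpha}$ has $R>0$ at its surface and everywhere outside, so that the junction conditions with Schwarzschild cannot hold. The only assumptions on the fluid are $\rho\ge0$ and $P\ge0$. No equation of state (EoS), causality condition or sign of $\rho-3P$ is needed. Conversely, we prove that there is a number $\mu_0>0$ such that every mass $M<\mu_0\sqrt\alpha$ is attained by a constant density star with an exactly Schwarzschild exterior. Hence the matching is governed by the ratio of the mass to the range of the scalaron. For the values of $\alpha$ allowed in the laboratory, no tuning of the EoS can produce it above half the mass of the Earth. A finite mass threshold also exists in every convex $f(R)$ model with $f(0)=0$, $f'(0)=1$ and $f''(0)>0$.
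\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The addition of a term $\alpha R^2$ to the Einstein-Hilbert Lagrangian gives one of the oldest models of inflation \cite{Starobinsky}, and one that agrees well with the Planck data \cite{Planck}. Besides the graviton, the model contains a scalar field, the scalaron, of range
\begin{align}
\lambda=\sqrt{6\alpha}\,.
\end{align}
Compact stars test this field in strong gravity. Since the equations are of fourth order, the Ricci scalar and its normal derivative must be continuous at the surface of a star \cite{Deruelle,Senovilla}. Both must therefore vanish there if the exterior is Schwarzschild.

Ganguly, Gannouji, Goswami and Ray \cite{GGGR} studied this matching problem. They found numerically that it fails for a constant density and for a polytrope. By prescribing $R(r)$ and reading off the EoS, they also obtained a configuration of mass $0.79\,M_\odot$ which satisfies the junction conditions for $\alpha=10^{-45}\,{\rm eV}^{-2}$. They concluded that the matching selects a special class of EoS. The same junction conditions were used in \cite{Feng,GMN}. Other authors gave up the Schwarzschild exterior and constructed, mostly numerically, stars with an exponentially decaying scalaron (see e.g.\ \cite{Yazadjiev,Astashenok,Cikintoglu,Kase,Numajiri23}). It was pointed out in \cite{Numajiri23} that the no-hair theorems for black holes do not apply to stars. For polytropes, an analysis of the surface indicates that a Schwarzschild exterior needs a non-integer power of $R$ in the action \cite{Numajiri22}.

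These works show that the stars which have been computed carry scalar hair. They do not decide whether some other EoS can remove it. If $\rho\ge3P$ throughout the star, with strict inequality somewhere, the maximum principle gives $R>0$ at once. But $\rho-3P$ can be negative in the core of a massive neutron star \cite{Podkowka}, and the core then acts against the envelope. In massless Brans-Dicke theory, Horbatsch and Burgess \cite{Horbatsch} found semi-analytically and numerically that the scalar charge of an incompressible star does change sign. For the Starobinsky model, Kumaran and Lopes \cite{Kumaran} recently wrote the charge of a test scalaron as a weighted integral of $\rho-3P$. They stressed that the weight favours the outermost matter, and evaluated the integral for several EoS. As far as we know, there is no result on the sign of the hair that holds for all EoS in the full nonlinear theory, and no proof that a perfect fluid star with $\rho>0$ and $\alpha>0$ can be matched to Schwarzschild.

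We prove both here. Matching is impossible for any non-negative density and pressure when $M\ge20\lambda$, and it is possible at every mass below a fixed multiple of $\lambda$. The proofs are analytic and keep the full backreaction of the scalaron.

The field equations are given in section \ref{eqs} and the junction conditions in section \ref{junc}. Section \ref{results} states the results. In section \ref{geometry} we derive bounds on the geometry, which we use in section \ref{layer} to bound the mass. Section \ref{constant} constructs the matched stars. In section \ref{constraints} we combine the results with the constraints on $\alpha$, and we conclude in section \ref{conclusion}.

\section{Action and structure equations}
\label{eqs}

In geometric units, the action and the field equations are
\begin{align}
\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,f(R)+\mathcal S_m\,,\qquad
FR_{\mu\nu}-\frac12 fg_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)F=8\pi T_{\mu\nu}\,,
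\label{field}
\end{align}
with $F=df/dR$. We also define $U=RF-f$. In the Starobinsky model $F=1+2\alpha R$ and $U=\alpha R^2\ge0$. The matter is a perfect fluid at rest, of density $\rho$ and pressure $P$. We write the metric as
\begin{align}
ds^2=-N(\ell)^2dt^2+d\ell^2+r(\ell)^2d\Omega^2\,,
\end{align}
where $\ell$ is the proper distance from the centre. A prime on a function of $\ell$ denotes $d/d\ell$. Let
\begin{align}
a=\frac{N'}N\,,\quad b=\frac{F'}F\,,\quad c=\frac{r'}r\,,\quad K=\frac1{r^2}\,,\quad
\hp=\frac{8\pi P}F\,,\quad \hr=\frac{8\pi\rho}F\,,\quad u=\frac U{2F}\,,
\end{align}
and
\begin{align}
J=NFr^2\,,\qquad \D x=\frac{(Jx)'}J=x'+(a+b+2c)x\,.
\end{align}
Then $R^t{}_t=ab-\D a$, $R^\theta{}_\theta=K+bc-\D c$ and $G^\ell{}_\ell=c^2+2ac-K$. Moreover $\Box F=F\D b$, $\nabla^t\nabla_tF=Fab$ and $\nabla^\theta\nabla_\theta F=Fbc$. The trace of \eqref{field} and its $tt$ and $\theta\theta$ components give
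\begin{align}
\D a&=\hp+\tfrac23\hr-\tfrac16R-\tfrac13u\,,\label{Da}\\
\D b&=\hp-\tfrac13\hr+\tfrac13R-\tfrac43u\,,\label{Db}\\
\D c&=K-\tfrac13\hr-\tfrac16R-\tfrac13u\,.\label{Dc}
\end{align}
The $\ell\ell$ component and the conservation law read
\begin{align}
c^2+2c(a+b)+ab&=K+\hp-u\,,\label{con}\\
P'&=-(\rho+P)a\,.\label{hydro}
\end{align}

We will also need the converse in the Starobinsky model. Suppose that \eqref{Da}--\eqref{Dc} and \eqref{hydro} hold, with $R$ standing for $(F-1)/2\alpha$, and let $\mathcal C$ be the difference of the two sides of \eqref{con}. Using $u'=(R/2-u)b$, one finds $(J^2\mathcal C)'=0$. Hence $\mathcal C=0$ if the centre is regular. The Ricci scalar of the metric, $2G^\ell{}_\ell+2R^t{}_t+4R^\theta{}_\theta$, is then equal to $(F-1)/2\alpha$, and all of \eqref{field} holds.

\section{Junction conditions}
\label{junc}

In the absence of a surface layer, the two fundamental forms, $R$ and $\nabla_\mu R$ are continuous across the surface \cite{Deruelle,Senovilla}. In our variables, $N$, $r$, $F$ and their first derivatives are continuous. We call a \emph{star} a solution of \eqref{Da}--\eqref{hydro} on $0\le\ell<\infty$ with the following properties.
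\begin{enumerate}
\item The functions $N,F,r$ have locally Lipschitz first derivatives, and $R$ is continuous. We have $N>0$, $F>0$ and $r'>0$. The last two conditions say that the effective gravitational constant is positive and that $r$ is a good coordinate, as in \cite{GGGR}.
\item The centre is regular: $r(0)=0$, $r'(0)=1$ and $N'(0)=F'(0)=0$.
\item The density is bounded and the pressure is Lipschitz. They satisfy $\rho\ge0$ and $P\ge0$, and vanish for $\ell>\ell_s$.
\item The spacetime is asymptotically flat with mass $M$: as $\ell\to\infty$, we have $N,F,r'\to1$, $r^2N'\to M$ and $r^2F'\to0$.
\end{enumerate}
The equations are required to hold almost everywhere, so the density may jump at the surface or at a phase transition. No relation between $\rho$ and $P$ is assumed, and neither has to be monotonic.

\section{Exterior spacetime: When Schwarzschild?}
\label{results}

Our first result fixes the sign of the hair of every sufficiently massive star.

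\medskip
\noindent{\bf Theorem 1.} {\it Let $f=R+\alpha R^2$ with $\alpha>0$. Every star of mass $M\ge20\sqrt{6\alpha}$ has $R>0$ for all $\ell\ge\ell_s$.}

\medskip
Such a star cannot be matched to Schwarzschild, either at its surface or through an intermediate vacuum region. The single condition $R(\ell_s)=0$ already fails. The second result shows that a restriction on the mass is necessary and that its dependence on $\alpha$ is optimal.

\medskip
\noindent{\bf Theorem 2.} {\it There is a number $\mu_0>0$ with the following property. For every $\alpha>0$ and every $0<M<\mu_0\sqrt\alpha$, the Starobinsky model has a star of constant positive density whose exterior is exactly the Schwarzschild solution of mass $M$.}

\medskip
Thus the supremum of the masses of matched stars, taken over all fluids, is $\mu_*\sqrt\alpha$, where $\mu_*$ is a pure number with $0<\mu_0\le\mu_*<49$. The existence of a threshold is not special to the quadratic Lagrangian.

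\medskip
\noindent{\bf Theorem 3.} {\it Let $f$ be of class $C^2$, with $f(0)=0$, $f'(0)=1$ and $f''(0)>0$. There is a finite $M_f$, depending only on $f$, such that every star with $U\ge0$ and a Schwarzschild exterior has $M<M_f$. The condition $U\ge0$ is automatic if $f$ is convex.}

\medskip
The idea behind Theorem 1 is the following. To cancel the hair, a region with $P>\rho/3$ must lie within a few scalaron ranges of the matter that produces it. Building up such a pressure over this distance needs an acceleration $a$ of order $1/\lambda$. The field equations allow this acceleration only at radii of order $\lambda$. They also force almost all of the mass to lie within such radii.

\section{Bounds on the geometry}
\label{geometry}

The Einstein frame lapse and radius are $\tilde N=\sqrt F N$ and $\tilde r=\sqrt F r$. Their logarithmic derivatives are $\tilde a=a+b/2$ and $\tilde c=c+b/2$. Equations \eqref{Da}--\eqref{con} give
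\begin{align}
\D\tilde a=\tfrac12(\hr+3\hp)-u\,,\qquad
\D\tilde c=K-\tfrac12(\hr-\hp)-u\,,\qquad
\tilde c^2+2\tilde a\tilde c=K+\hp-u+\tfrac34b^2\,.
\label{einstein}
\end{align}
We define
\begin{align}
X=r(\tilde a+\tilde c)=r(a+b+c)\,,\qquad Y=r\tilde c\,.
\end{align}
Both tend to 1 at the centre. For any $x$ we have $(rx)'=r\D x-Xx$. Eliminating $\hp$ with the last equation of \eqref{einstein}, we obtain
\begin{align}
rX'&=X^2-1-2(X-Y)^2-\tfrac32r^2b^2\,,\label{X}\\
2rY'&=1-Y^2-r^2\big(\hr+u+\tfrac34b^2\big)\,.\label{Y}
\end{align}
The next lemma adapts Bondi's argument for non-negative density in general relativity \cite{Bondi} (see also \cite{Karageorgis}).

\medskip
\noindent{\bf Lemma 1.} {\it A solution with a regular centre, $\rho\ge0$ and $U\ge0$ satisfies $Y\le1$ and $X\le3$. If it is a star, then also $X\ge1$, $\tilde a\ge0$ and $\tilde N\le1$.}

\medskip
\noindent{\it Proof.} By \eqref{Y}, $Y'<0$ wherever $Y>1$, so $Y\le1$. Wherever $X>3$ we then have $X-Y\ge X-1>0$, and \eqref{X} gives $rX'\le(X-1)(3-X)<0$. Hence $X\le3$.

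By \eqref{X}, $X'<0$ wherever $|X|<1$. If $X<1$ at some point, $X$ therefore cannot tend to 1 at infinity, as it does for a star. So $X\ge1$ and $r\tilde a=X-Y\ge0$. Finally, $\tilde N$ is non-decreasing and tends to 1. \hfill$\square$

\section{Boundary layer and mass bound}
\label{layer}

We prove Theorems 1 and 3. We introduce
\begin{align}
Q=Nr^2F'\,,\qquad S=Nr^2(1-F)\,,\qquad \Pi=\frac{8\pi}3Nr^2P\,,\qquad \Sigma=\frac{8\pi}3Nr^2\rho\,,
\end{align}
and $\gamma=a+2c$. A dot denotes the \emph{inward} derivative $-d/d\ell$. Equations \eqref{Db} and \eqref{hydro} become
\begin{align}
\dot Q=\Sigma-3\Pi+wS\,,\qquad \dot S=Q-\gamma S\,,\qquad \dot\Pi=a\Sigma-2c\Pi\,,
\label{linear}
\end{align}
where
\begin{align}
w=\frac{2f-RF}{3(F-1)}\,.
\label{w}
\end{align}
These equations are exact. In the Starobinsky model $w=\lambda^{-2}$. We choose units with $\lambda=1$, and in the estimates we use only $w\ge1$.

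We fix a radius $r_1\ge18$, and define $\ell_1$, $L$ and $\nu$ by
\begin{align}
r(\ell_1)=r_1\,,\qquad L=r_1/3\ge6\,,\qquad \nu=8/9\,.
\end{align}
At any point with $\ell\ge\ell_1$ and $Q\ge0$ we have $b\ge0$ and $c>0$. Since $Y=rc+rb/2\le1$, it follows that $0<r'\le Y\le1$ and $0\le rb<2$. Now $ra=X-rb-rc$ and $r\gamma=X-rb+rc$, so Lemma 1 gives
\begin{align}
a<\frac1L\,,\qquad -\frac1{18}<\gamma\le\frac29\,.
\label{coeff}
\end{align}

Throughout this section we assume that $R(\ell_0)\le0$ for some $\ell_0\ge\ell_s$. We will show that
\begin{align}
M<1.08\,r_1\,.
\label{goal}
\end{align}
For $r_1=18$ this gives $M<20$, which is Theorem 1.

\subsection{An invariant region}

Let
\begin{align}
W=Q+\nu S\,,\qquad H=Q-\tfrac12S\,,\qquad Z=W-L\Pi\,.
\end{align}

\noindent{\bf Lemma 2.} {\it We have $S\ge0$, $H\ge0$ and $Z\ge0$ for all $\ell\ge\ell_1$.}

\medskip
\noindent{\it Proof.} We start far from the star. In vacuum $Q'=Nr^2(F-1)$, so $F-1$ has no positive local maximum. Since $F(\ell_0)\le1$ and $F\to1$, we have $S\ge0$ on $[\ell_0,\infty)$. There $Q'\le0$ and $Q\to0$, so $Q\ge0$ and $Z=W\ge0$.

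Suppose that $H<0$ at some $\ell\ge\max(\ell_0,\ell_1)$. Then $S>0$ and $q=Q/S$ lies in $[0,\frac12)$. As long as $q$ is in this interval, $S$ stays positive because $S'=(\gamma-q)S$, and
\begin{align}
q'=-w+q^2-\gamma q\le-1+\tfrac14+\tfrac1{36}\,.
\end{align}
So $q$ becomes negative at a finite distance, which contradicts $Q\ge0$. Hence the three inequalities hold for $\ell\ge\max(\ell_0,\ell_1)$.

We now continue inwards. For any constant $\kappa$, \eqref{linear} gives
\begin{align}
(W-\kappa\Pi)\dot{}=\nu(W-\kappa\Pi)+(1-\kappa a)\Sigma+(\nu\kappa-3+2\kappa c)\Pi+(w-\nu^2-\nu\gamma)S\,.
\label{identity}
\end{align}
We take $\kappa=L$ in this identity. In the equation for $H$ we substitute $\Pi=(W-Z)/L$ and $W=H+\frac{25}{18}S$. The result is
\begin{align}
\dot S&=H+\big(\tfrac12-\gamma\big)S\,,\nonumber\\
\dot H&=-\Big(\frac12+\frac3L\Big)H+\frac3LZ+\Big(w-\frac14-\frac{25}{6L}+\frac\gamma2\Big)S+\Sigma\,,\label{coop}\\
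\dot Z&=\nu Z+(w-\nu^2-\nu\gamma)S+(1-La)\Sigma+(\nu L-3+2Lc)\Pi\,.\nonumber
\end{align}
Consider a point with $\ell\ge\ell_1$ where $S,H,Z\ge0$. Then $Q\ge0$, and \eqref{coeff} gives
\begin{align}
w-\frac14-\frac{25}{6L}+\frac\gamma2>\frac1{36}\,,\qquad
w-\nu^2-\nu\gamma\ge\frac1{81}\,,\qquad
1-La>0\,,\qquad \nu L-3+2Lc>0\,.
\label{signs}
\end{align}
By continuity these four coefficients are positive in a neighbourhood of the point. In that neighbourhood, \eqref{coop} is a linear system for $(S,H,Z)$ with non-negative off-diagonal coefficients and non-negative sources, since $\Sigma,\Pi\ge0$. Such a system preserves non-negativity. Indeed, integrating factors remove the diagonal terms, and every term of the Picard series is then non-negative.

The set of $\ell\ge\ell_1$ such that the inequalities hold on $[\ell,\infty)$ is therefore non-empty, open and closed in $[\ell_1,\infty)$. It is the whole interval. \hfill$\square$

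\medskip
In particular $F\le1$, $Q\ge0$ and \eqref{coeff} hold for all $\ell\ge\ell_1$.

\subsection{Exponential decay of the matter}

We apply \eqref{identity} a second time, with $\kappa=3/\nu=27/8$, to
\begin{align}
V=W-\tfrac{27}8\Pi\,.
\end{align}
For $\ell\ge\ell_1$, the inequality $Z\ge0$ gives $V\ge\frac{21}8\Pi\ge0$, and $a<1/6$ gives $1-\kappa a>\frac7{16}$. Therefore
\begin{align}
\dot V\ge\nu V+\tfrac7{16}\Sigma\ge\tfrac7{16}(\Sigma+3\Pi)\,.
\end{align}
Integrating these inequalities, we find
\begin{align}
\int_\ell^\infty(\Sigma+3\Pi)\,d\ell\le\tfrac{16}7V(\ell)\,,\qquad V(\ell)\le V(\ell_1)\,e^{-\nu(\ell-\ell_1)}\,.
\label{decay}
\end{align}
The value $V(\ell_1)$ is bounded by the geometry alone. From $S\le2Q$ we get $V\le W\le\frac{25}9Q$. Also $Q=\tilde N\tilde r\,(rb)<2r$, because $\tilde N\le1$ and $\tilde r\le r$. Hence
\begin{align}
V(\ell_1)\le\tfrac{50}9r_1\,.
\label{V1}
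\end{align}

\subsection{The mass}

Consider the Komar mass in the Einstein frame,
\begin{align}
A=J\tilde a=\tilde N\tilde r\,(X-Y)\,.
\end{align}
It is non-negative by Lemma 1 and tends to $M$ at infinity. By \eqref{einstein} and $u\ge0$, it satisfies $A'\le\frac32(\Sigma+3\Pi)$. Let
\begin{align}
\ell_2=\ell_1+\tfrac38r_1\,,\qquad M_2=\inf_{\ell\ge\ell_2}A\ge0\,.
\end{align}
Since $\nu(\ell_2-\ell_1)=r_1/3\ge6$, equations \eqref{decay} and \eqref{V1} give
\begin{align}
M-M_2\le\frac32\cdot\frac{16}7\cdot\frac{50}9\,e^{-6}\,r_1<0.048\,r_1\,.
\label{tail}
\end{align}

It remains to bound $M_2$. For $\ell\ge\ell_2$ we have
\begin{align}
\tilde N'=\frac A{\sqrt F\,r^2}\ge\frac{M_2Y}{\sqrt F\,r^2}=M_2\Big(-\frac1{\tilde r}\Big)'\,.
\end{align}
Integrating to infinity gives $\tilde N\le1-M_2/\tilde r$ at $\ell_2$. As $X-Y<3$, at this point
\begin{align}
M_2\le A<3\tilde N\tilde r\le3(\tilde r-M_2)\,.
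\end{align}
Thus $M_2<\frac34\tilde r(\ell_2)\le\frac34r(\ell_2)$. Since $r'\le1$ beyond $\ell_1$, we have $r(\ell_2)\le\frac{11}8r_1$, and so $M_2<\frac{33}{32}r_1$. Together with \eqref{tail}, this proves \eqref{goal} and Theorem 1. \hfill$\square$

\subsection{Other $f(R)$ models}

Let $f$ be as in Theorem 3. The function \eqref{w} extends continuously to $R=0$, with value $1/(3f''(0))$. We now set $\lambda^2=6f''(0)$, and choose $R_1>0$ such that $f''>0$ and $w\ge\lambda^{-2}$ for $|R|\le R_1$. We take
\begin{align}
r_1=\max\Big\{18\lambda\,,\ \frac{4\lambda}{1-f'(-R_1)}\Big\}\,,
\end{align}
and again use units with $\lambda=1$.

Lemma 1 applies because $U\ge0$. In the Schwarzschild exterior $S=H=Z=0$, so the first part of the proof of Lemma 2 is not needed. In its continuation argument we add the condition $|R|<R_1$, which ensures $w\ge1$. This condition cannot be the first to fail. Indeed, wherever $S,H\ge0$ and $\ell\ge\ell_1$,
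\begin{align}
0\le1-F\le2Fb<\frac4{r_1}\le1-f'(-R_1)\,,
\end{align}
and $f'$ is strictly increasing on $[-R_1,R_1]$. The rest of the proof is unchanged, and Theorem 3 holds with $M_f=1.08\,r_1$. \hfill$\square$

\section{Constant density stars}
\label{constant}

We now prove Theorem 2. We first show that for $\alpha=\infty$ the scalar flux at the surface changes sign as the central pressure increases. We then pass to finite $\alpha$.

For a constant density, \eqref{hydro} says that $N(\rho+P)$ is constant. We normalize $t$ so that $N(0)=1$, and choose the unit of length so that $8\pi[\rho+P(0)]=1$. Then
\begin{align}
h\equiv\hr+\hp=\frac1{NF}\,,\qquad \xi\equiv\frac\rho{\rho+P}=\xi_cN\,,\qquad \hr=\xi h\,,
\end{align}
where $\xi_c$ is the central value of $\xi$. The surface is at $\xi=1$. With $\eta=1/\alpha$, we have $R=\eta(F-1)/2$ and $u=\eta(F-1)^2/8F$. Equations \eqref{Da}--\eqref{Dc} become
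\begin{align}
(Fr^2N')'&=r^2(1-\tfrac13\xi)-\tfrac16J(R+2u)\,,\nonumber\\
(Nr^2F')'&=r^2(1-\tfrac43\xi)+\tfrac13J(R-4u)\,,\label{ivp}\\
(NFrr')'&=NF-\tfrac13r^2\xi-\tfrac16J(R+2u)\,.\nonumber
\end{align}
Integrating twice from the centre gives integral equations for $N$, $F$ and $r^2/\ell^2$, to which the usual contraction argument applies. There is thus a unique regular solution. It depends continuously on $\xi_c$, on $F_c=F(0)>0$ and on $\eta$, including at $\xi_c=0$ and at $\eta=0$.

\subsection{Massless limit}

Let $\eta=0$, so that the terms in $R$ and $u$ drop out. The equations are then invariant under $F\to\sigma F$, $(\ell,r)\to\sqrt\sigma(\ell,r)$, and we may take $F_c=1$.

\medskip
\noindent{\bf Lemma 3.} {\it For $\eta=0$ and $0<\xi_c<1$, the solution reaches $\xi=1$ at a finite $\ell_s$. It has $r'>0$ and $N'>0$ on $(0,\ell_s]$.}

\medskip
\noindent{\it Proof.} Consider the solution for as long as $\xi\le1$. We have $\D a>0$, $\D(a+2b)=3\hp\ge0$ and $\D(a-b)=\hr>0$. Hence $a>0$ and $-a/2\le b<a$. The last equation of \eqref{einstein} shows that $Y$ cannot vanish, so $Y>0$. Lemma 1 now gives $r\tilde a<3$, and therefore $|rb|<ra<4$ and $r'=Y-rb/2<3$.

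By \eqref{ivp}, $Q'$ changes sign at most once, from positive to negative. So $b>0$ on an initial interval, possibly empty, and $b\le0$ afterwards. Where $b\le0$ we have $r'\ge Y>0$. On the initial interval we use $\tilde m=\tilde r(1-Y^2)/2$, for which \eqref{Y} gives
\begin{align}
\frac{d\tilde m}{d\tilde r}\ge\frac12r^2\hr=\frac{\xi_c\tilde r^2}{2F^2}\,.
\end{align}
Since $F$ and $\tilde r$ increase there, $\tilde m\ge\xi_c\tilde r^3/6F^2=\tilde r\,r^2\hr/6$. But $\tilde m<\tilde r/2$, so $r^2\hr<3$. Then $\D c>0$ by \eqref{Dc}, and again $r'>0$.

It follows that $a,b,c$ are bounded away from the centre, and the solution continues while $\xi\le1$. Finally, $F\le N\le1/\xi_c$ and $Fr^2N'\ge\frac23\int_0^\ell r^2d\ell\ge\frac2{27}r^3$. Thus $N'\ge\frac2{27}\xi_cr$, and $\xi$ reaches 1 at a finite distance. \hfill$\square$

\medskip
For $\xi_c=3/4$, that is $P(0)=\rho/3$, the second equation of \eqref{ivp} gives $F'(\ell_s)<0$. We show next that the sign is reversed at large central pressure.

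\subsection{Large central pressure}

\noindent{\bf Lemma 4.} {\it For $\eta=0$ and all sufficiently small $\xi_c>0$, we have $F'(\ell_s)>0$.}

\medskip
\noindent{\it Proof.} We use $\tau=\ln N$ as the independent variable, and define
\begin{align}
\delta=\ln\frac hK\,,\qquad \beta=\frac ba\,,\qquad \chi=\frac ca\,,\qquad \epsilon=2\chi-1-\beta\,,\qquad k=\frac h{a^2}\,.
\end{align}
For any $x$ we have $(x/a)_\tau=[\D x-(x/a)\D a]/a^2$. Equations \eqref{Da}--\eqref{Dc} therefore reduce to the autonomous system
\begin{align}
\xi_\tau&=\xi\,,\qquad \delta_\tau=\epsilon\,,\nonumber\\
\epsilon_\tau&=k\big[\xi-2(1-e^{-\delta})-(1-\tfrac13\xi)\epsilon\big]\,,\label{dyn}\\
\beta_\tau&=k\big[1-\tfrac43\xi-(1-\tfrac13\xi)\beta\big]\,,\nonumber
\end{align}
where, by \eqref{con},
\begin{align}
k=\frac{\chi^2+2\chi(1+\beta)+\beta}{e^{-\delta}+1-\xi}\,,\qquad \chi=\frac{1+\beta+\epsilon}2\,.
\label{k}
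\end{align}
The point $O$ with $(\xi,\delta,\epsilon,\beta)=(0,0,0,1)$ is an equilibrium, at which $k=3$. Its eigenvalues are $1$, $-3$ and $(-3\pm i\sqrt{15})/2$. It is hyperbolic, with a one-dimensional unstable manifold. Let $\Gamma$ be the branch of this manifold with $\xi>0$. Linearizing \eqref{dyn}, we find on $\Gamma$
\begin{align}
\delta=\tfrac3{10}\xi+O(\xi^2)\,,\qquad \epsilon=\tfrac3{10}\xi+O(\xi^2)\,,\qquad \beta=1-\tfrac34\xi+O(\xi^2)\,.
\label{start}
\end{align}

\emph{Step 1: the regular solution with $\xi_c=0$ tends to $O$.} In this case $\D(a-b)=0$, so $F=N$, $\beta=1$ and $h=N^{-2}$. The equations have the form of those for the Ricci-flat metrics on $\mathbb R^3\times S^2$ studied by B\"ohm \cite{Bohm}, and we use a monotone quantity of the kind he introduced. Let
\begin{align}
v=\sqrt{Nr}\,(a-c)\,,\qquad z=\sqrt{Nr}\,(a+c)\,,\qquad dy=\frac{d\ell}{\sqrt{Nr}}\,.
\end{align}
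Equation \eqref{con} and $\D(a-c)=h-K$ give
\begin{align}
3z^2=v^2+4\cosh\frac\delta2\,,\qquad \delta_y=-2v\,,\qquad v_y=-\frac32zv+2\sinh\frac\delta2\,.
\end{align}
This is a damped oscillator, with $z\ge2/\sqrt3$ and $(3z^2)_y=-3zv^2$. Its solution exists for all large $y$, and $(\delta,v)\to(0,0)$ by LaSalle's principle. The product $Nr$ is recovered from $(\ln Nr)_y=z$. Hence $\epsilon=-4v/(z+v)\to0$ and $\tau_y=(z+v)/2\to1/\sqrt3$, which proves the claim.

\emph{Step 2: $\Gamma$ reaches $\xi=1$ with $\beta>0$.} Let $s(\xi)=\xi/(1-\xi/3)$. We show that on $\Gamma$, for $0<\xi\le1$,
\begin{align}
\epsilon>0\,,\qquad \delta+\epsilon<s(\xi)\,,\qquad 0<\beta<1\,.
\label{trap}
\end{align}
By \eqref{start}, these inequalities hold for small $\xi$. While they hold, $\delta>0$ and $d(\xi\delta)/d\xi=\delta+\epsilon<s$. Hence
\begin{align}
0<\delta<\sum_{n\ge1}\frac{\xi^n}{(n+1)3^{n-1}}<\sum_{n\ge1}\frac{\xi^n}{n2^n}=-\ln\Big(1-\frac\xi2\Big)\le\ln2\,.
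\label{delta}
\end{align}
All variables are then bounded, and $k$ is bounded and positive by \eqref{k}. So $\Gamma$ continues until either $\xi=1$ or one of the inequalities \eqref{trap} fails. Suppose that there is a first point of failure with $\xi\le1$. Both \eqref{delta} and $k>0$ still hold there.

If $\epsilon=0$ at this point, then $\epsilon_\tau=k[\xi-2(1-e^{-\delta})]>0$ by \eqref{delta}, which is impossible.

If $\delta+\epsilon=s$, then
\begin{align}
\epsilon_\tau=k\big[(1-\tfrac13\xi)\delta-2(1-e^{-\delta})\big]<0\,,
\end{align}
because $2(1-e^{-\delta})>\delta$ for $0<\delta<1$. Thus $(\delta+\epsilon)_\tau<\epsilon<s\le s_\tau$, which is also impossible.

To treat $\beta$, we introduce
\begin{align}
\Lambda=\frac{ab-\hp/3}{a^2}=\beta-\frac13k(1-\xi)\,.
\end{align}
From \eqref{Da}, \eqref{Db} and $\hp'=-ah-b\hp$ one finds
\begin{align}
\Lambda_\tau=-k(1-\tfrac13\xi)\Lambda+\tfrac13k(1-\xi)\big(\tfrac23k+2-4\chi-\Lambda\big)\,.
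\end{align}
Equation \eqref{k} is equivalent to $k+3-6\chi-3\Lambda=k(1-e^{-\delta})+(1-\chi)(3-\chi-2\beta)$. Using this and \eqref{dyn}, we obtain
\begin{align}
(1-\beta)_\tau&=-k(1-\tfrac13\xi)(1-\beta)+k\xi\,,\nonumber\\
(1-\chi)_\tau&=-k(1-\tfrac13\xi)(1-\chi)+k(1-e^{-\delta})\,,\\
\Lambda_\tau&=-\tfrac23k\Lambda+\tfrac29k(1-\xi)\big[k(1-e^{-\delta})+(1-\chi)(3-\chi-2\beta)\big]\,.\nonumber
\end{align}
Each of the three functions tends to zero as $\tau\to-\infty$, and each equation has a positive damping coefficient. The first two sources are positive, so $\beta<1$ and $\chi<1$ up to and including the point considered. The third source is then positive for $\xi<1$, so $\Lambda>0$. Hence $\beta\ge\Lambda>0$. No inequality in \eqref{trap} can fail.

\emph{Step 3.} By Step 1 and continuous dependence, the regular solutions with $\xi_c\to0^+$ enter a fixed small neighbourhood of $O$ at points converging to its stable manifold. By the Hartman-Grobman theorem \cite{Hartman}, the flow there is topologically conjugate to its linearization. As $\xi>0$, these solutions leave the neighbourhood at points converging to $\Gamma$. The remaining interval of $\tau$, up to $\xi=1$, is bounded. So $\beta(\ell_s)$ converges to its positive value on $\Gamma$. Since $a>0$, the lemma follows. \hfill$\square$

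\subsection{Matching at finite $\alpha$}

We fix $\xi_*\in(0,3/4)$ for which Lemma 4 applies. For $\eta=0$, the scaling symmetry gives $F(\ell_s)=F_c\Phi(\xi_c)$ with $\Phi$ continuous and positive. It also shows that the sign of $F'(\ell_s)$ does not depend on $F_c$. We put $F_c=\sigma/\Phi(\xi_c)$ and consider the box
\begin{align}
\tfrac12\le\sigma\le2\,,\qquad \xi_*\le\xi_c\le\tfrac34\,,\qquad 0\le\eta\le\eta_0\,.
\end{align}
We choose $\eta_0>0$ small. By Lemma 3, continuous dependence and compactness, every solution in the box reaches $\xi=1$ with $N'(\ell_s)>0$, and has $F>0$ and $r'>0$ throughout. The surface values are continuous in the parameters. In particular,
\begin{align}
M\equiv r^2a\,r'\,\big|_{\ell_s}
\end{align}
is continuous and has a positive minimum $M_{\min}$ on the box. Let $\mu_0=M_{\min}\sqrt{\eta_0}$ and take any $0<\mu<\mu_0$. For $\eta_0$ small enough we have the following signs.
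\begin{enumerate}
\item $F(\ell_s)-1$ is negative on the face $\sigma=1/2$ and positive on the face $\sigma=2$.
\item $F'(\ell_s)$ is positive on the face $\xi_c=\xi_*$ and negative on the face $\xi_c=3/4$.
\item $M\sqrt\eta-\mu$ is negative on the face $\eta=0$ and positive on the face $\eta=\eta_0$.
\end{enumerate}
The Poincar\'e-Miranda theorem \cite{Kulpa} states that three continuous functions on a box, each taking opposite signs on its own pair of opposite faces, have a common zero. At this zero $\eta>0$, $M=\mu\sqrt\alpha$, and $R=R'=P=0$ at the surface. There \eqref{con} reduces to $c^2+2ac=K$, so that
\begin{align}
r'^2=1-\frac{2M}r\,,\qquad a=\frac M{r^2\sqrt{1-2M/r}}\,.
\end{align}
These are the Schwarzschild values. After a constant rescaling of $t$, all the junction conditions hold. Finally, the scaling $(\ell,r,M)\to\zeta(\ell,r,M)$, $(\rho,P)\to\zeta^{-2}(\rho,P)$, $\alpha\to\zeta^2\alpha$ maps solutions to solutions and gives any prescribed $\alpha$. This proves Theorem 2. \hfill$\square$

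\medskip
These stars have $P(0)>\rho/3$, beyond the range displayed in the numerical scan of \cite{GGGR}. They show that the exclusion of the constant density EoS reported there does not extend to all central pressures and all $\alpha>0$.

\section{Constraints on the model}
\label{constraints}

Torsion balance experiments \cite{Kapner} give $\alpha<4\times10^4\,{\rm eV}^{-2}\simeq1.6\times10^{-9}\,{\rm m}^2$, as quoted in \cite{GGGR}. By Theorem 1, a star with a Schwarzschild exterior must then have
\begin{align}
M<49\sqrt\alpha<2\,{\rm mm}\simeq1.4\times10^{-6}M_\odot\,,
\end{align}
which is less than half the mass of the Earth. Conversely, matching a star of $1.4\,M_\odot$ would need $\alpha>1.7\times10^3\,{\rm m}^2$, twelve orders of magnitude above the laboratory bound.

It follows that the configuration of mass $0.79\,M_\odot$ in \cite{GGGR} cannot have non-negative density and pressure everywhere. The failure can be located. At a small proper depth $d$ below the surface, the ansatz used there gives $R\simeq Cd^3$ with $C>0$. The trace equation then gives
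\begin{align}
8\pi(\rho-3P)=R-6\alpha\Box R\simeq Cd\,(d^2-36\alpha)\,,
\end{align}
while $P$ is negligible against $\rho$ by \eqref{hydro}. The density is therefore negative in a layer of thickness about $6\sqrt\alpha$, far too thin to appear in a plot of the stellar profile.

\section{Conclusion}
\label{conclusion}

We have shown that Schwarzschild matching in the Starobinsky model has a mass threshold of the order of the range of the scalaron. Above $20\sqrt{6\alpha}$, every static spherical perfect fluid star has positive curvature outside, however stiff its EoS and however negative $\rho-3P$ may be in its core. Below $\mu_0\sqrt\alpha$, exactly matched stars exist at every mass. For the allowed values of $\alpha$, the special class of EoS proposed in \cite{GGGR} is therefore empty at stellar masses. The positive hair found numerically for particular EoS is a property of all such stars. By Theorem 3, a threshold exists in every convex model with $f(0)=0$, $f'(0)=1$ and $f''(0)>0$.

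The isotropy of the pressure is essential. There are static, compactly supported shells of massless collisionless particles in general relativity \cite{Andreasson}. They have $R=0$, so they solve the equations of all the models considered here, and they can be scaled to any mass.

We do not claim that the constant in Theorem 1 is optimal, and our proof gives no numerical value for $\mu_0$. The stars of Theorem 2 are incompressible, and we have not studied their stability. The value of $\mu_*$, and whether a causal EoS can be matched to Schwarzschild below the threshold, are not settled here.

\begin{thebibliography}{99}

\bibitem{Starobinsky}
A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91} (1980) 99.

\bibitem{Planck}
Y.~Akrami {\it et al.} [Planck Collaboration], Astron.\ Astrophys.\ {\bf 641} (2020) A10.

\bibitem{Deruelle}
N.~Deruelle, M.~Sasaki and Y.~Sendouda, Prog.\ Theor.\ Phys.\ {\bf 119} (2008) 237 [arXiv:0711.1150].

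\bibitem{Senovilla}
J.~M.~M.~Senovilla, Phys.\ Rev.\ D {\bf 88} (2013) 064015 [arXiv:1303.1408].

\bibitem{GGGR}
A.~Ganguly, R.~Gannouji, R.~Goswami and S.~Ray, Phys.\ Rev.\ D {\bf 89} (2014) 064019 [arXiv:1309.3279].

\bibitem{Feng}
W.-X.~Feng, C.-Q.~Geng, W.~F.~Kao and L.-W.~Luo, arXiv:1702.05936.

\bibitem{GMN}
R.~Goswami, S.~D.~Maharaj and A.~M.~Nzioki, Phys.\ Rev.\ D {\bf 92} (2015) 064002 [arXiv:1506.04043].

\bibitem{Yazadjiev}
S.~S.~Yazadjiev, D.~D.~Doneva, K.~D.~Kokkotas and K.~V.~Staykov, JCAP {\bf 06} (2014) 003 [arXiv:1402.4469].

\bibitem{Astashenok}
A.~V.~Astashenok, S.~D.~Odintsov and \'A.~de la Cruz-Dombriz, Class.\ Quant.\ Grav.\ {\bf 34} (2017) 205008 [arXiv:1704.08311].

\bibitem{Cikintoglu}
S.~\c{C}{\i}k{\i}nto\u{g}lu, arXiv:1708.00345.

\bibitem{Kase}
R.~Kase and S.~Tsujikawa, JCAP {\bf 09} (2019) 054 [arXiv:1906.08954].

\bibitem{Numajiri23}
K.~Numajiri, Y.-X.~Cui, T.~Katsuragawa and S.~Nojiri, Phys.\ Rev.\ D {\bf 107} (2023) 104019 [arXiv:2302.03951].

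\bibitem{Numajiri22}
K.~Numajiri, T.~Katsuragawa and S.~Nojiri, Phys.\ Lett.\ B {\bf 826} (2022) 136929.

\bibitem{Podkowka}
D.~M.~Podkowka, R.~F.~P.~Mendes and E.~Poisson, Phys.\ Rev.\ D {\bf 98} (2018) 064057 [arXiv:1807.01565].

\bibitem{Horbatsch}
M.~W.~Horbatsch and C.~P.~Burgess, JCAP {\bf 08} (2011) 027 [arXiv:1006.4411].

\bibitem{Kumaran}
Y.~Kumaran and I.~Lopes, arXiv:2611.19510.

\bibitem{Bondi}
H.~Bondi, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 282} (1964) 303.

\bibitem{Karageorgis}
P.~Karageorgis and J.~G.~Stalker, Class.\ Quant.\ Grav.\ {\bf 25} (2008) 195021 [arXiv:0707.3632].

\bibitem{Bohm}
C.~B\"ohm, Bull.\ Soc.\ Math.\ France {\bf 127} (1999) 135.

\bibitem{Hartman}
P.~Hartman, {\it Ordinary Differential Equations}, Wiley (1964), Ch.~IX.

\bibitem{Kulpa}
W.~Kulpa, Amer.\ Math.\ Monthly {\bf 104} (1997) 545.

\bibitem{Kapner}
D.~J.~Kapner {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 98} (2007) 021101 [hep-ph/0611184].

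\bibitem{Andreasson}
H.~Andr\'easson, D.~Fajman and M.~Thaller, Ann.\ Henri Poincar\'e {\bf 18} (2017) 681.

\end{thebibliography}
\end{document}
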